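\documentclass[a4paper,12pt]{article}
\usepackage{amsfonts, amsmath, amssymb, latexsym}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{defn}[thm]{Definition}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Fp}{\mathbb{F}_p}
\newcommand{\Zh}{\widehat{\mathbb{Z}}}
\newcommand{\Fh}{\widehat{F}}
\newcommand{\pa}{\mathbf{a}}
\newcommand{\pb}{\mathbf{b}}
\newcommand{\pw}{\mathbf{w}}

\title{\Large On separability of products of conjugacy classes\\
in free groups and surface groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
A subset of a group is called separable if every element outside it
stays outside its image in some finite quotient.
We prove that the product of any two conjugacy classes is separable in free groups
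and in the fundamental groups of closed orientable surfaces.
We also consider the union of all conjugates of a cyclic subgroup.
We prove that in these groups the product of two such unions is always separable,
and that the product of three need not be.
\end{abstract}

\bigskip

\section{Introduction}

Many residual properties of a group say that certain subsets of the group
can be recognized in its finite quotients. For residual finiteness these subsets are points,
for conjugacy separability they are conjugacy classes, and for subgroup separability
they are finitely generated subgroups. This paper is about products of conjugacy classes.

\begin{defn}\label{sep}{\rm A subset $X$ of a group $G$ is called {\it separable}
if for every $g\in G\setminus X$ some homomorphism $\phi$ of $G$ onto a finite group
satisfies $\phi(g)\notin\phi(X)$.}
\end{defn}

Equivalently, $X$ is closed in the profinite topology of $G$.
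For $A\subseteq G$ we write
$$A^G=\{gag^{-1}\mid a\in A,\ g\in G\}.$$
If $A=\{a\}$, this is the conjugacy class $a^G$.

\medskip

{\bf In a free group $F$, separability} is known for

\begin{enumerate}
\item[--] finitely generated subgroups (M.~Hall~\cite{Hall});

\item[--] products of finitely many finitely generated subgroups
(L.~Ribes and P.~Zalesskii~\cite{RZ});

\item[--] conjugacy classes (see~\cite[Chapter~I, Proposition~4.8]{LS});

\item[--] the sets $H^F$, where $H$ is a finitely generated subgroup
(O.~Bogopolski and F.~Grunewald~\cite{BG});

\item[--] the set of $n$-th powers (J.G.~Thompson~\cite{Th})
and the set of commutators (A.~Khelif~\cite{Kh}).
\end{enumerate}

Several of these results are local--global principles: an equation of a certain shape
is solvable in $F$ as soon as it is solvable in all finite quotients of $F$.
T.~Coulbois and A.~Khelif~\cite{CK} showed that there is no such principle for arbitrary equations.

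\medskip

{\bf Products of conjugacy classes.}
In view of the theorem of Ribes and Zalesskii, one may ask for which $n$
all products $a_1^F\cdots a_n^F$ are separable. The closures of these products were studied by
L.~Glebsky and L.M.~Rivera~\cite{GR}, who related them to the approximation of groups by finite groups
with invariant metrics. For large $n$ the answer is negative. Indeed, by a theorem of
N.~Nikolov and D.~Segal~\cite{NS}, the closure of a suitable product of conjugacy classes in the free
group of rank two contains the whole commutator subgroup, whereas no product of finitely many classes does.
This consequence was noticed by D.~Segal and by J.~Gismatullin; see~\cite{NST}.
As far as we know, the question was open for $n=2$.

We give a positive answer in this case. The proof allows the exponents of $a_1$ and $a_2$ to vary,
so we use the following notion.

\begin{defn}\label{elem}{\rm A subset of a group is called {\it elementary}
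if it consists of one element or is a cyclic subgroup.}
\end{defn}

Our main results are Theorems~\ref{free}, \ref{surface} and~\ref{three}.
By a {\it surface group} we mean the fundamental group of a closed orientable surface
of genus at least~2.

\begin{thm}\label{free}
Let $A$ and $B$ be elementary subsets of a free group $F$. Then the set $A^FB^F$ is separable.
In particular, the product of any two conjugacy classes of $F$ is separable.
\end{thm}

\begin{thm}\label{surface}
Let $A$ and $B$ be elementary subsets of a surface group $S$. Then the set $A^SB^S$ is separable.
\end{thm}

In both theorems the number of factors cannot be increased.

\begin{thm}\label{three}
Let $G$ be a group which retracts onto a free subgroup with basis $x,y$.
Then $(xy)^3$ lies in the closure of the set
$$\langle x\rangle^G\,\langle y\rangle^G\,\langle (xy)^7\rangle^G$$
in the profinite topology of $G$, but does not lie in this set.
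\end{thm}

Non-abelian free groups and surface groups admit such retractions, and trivial factors
can always be added to a product. So we obtain the following.

\begin{cor}\label{sharp}
Let $G$ be a non-abelian free group or a surface group, and let $n\geqslant 1$.
The sets $C_1^G\cdots C_n^G$ are separable for all cyclic subgroups
$C_1,\dots,C_n$ of $G$ if and only if $n\leqslant 2$.
\end{cor}

The example in Theorem~\ref{three} depends on the freedom to vary the exponents.
We do not know whether the product of three conjugacy classes of a free group is always separable.

\medskip

{\bf Methods.}
An element $w$ of the closure of $A^FB^F$ is a product of two elements of the profinite
completion of $F$. The closed subgroup which they generate determines a tower of finite coverings of a rose.
In each covering, $w$ and its two factors give three closed paths. The paths whose lengths stay bounded
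span a finite graph, and we show that its first Betti number is 1 or 2.
In the first case we find integer exponents by a limit argument.
In the second case we use results of J.~Nielsen and of D.~Puder and O.~Parzanchevski on primitive elements.
The use of subgraphs of finite coverings as free factors goes back to M.~Hall~\cite{Hall}
and J.~Stallings~\cite{St}; for free factors in profinite completions see also the paper of
A.~Garrido and A.~Jaikin-Zapirain~\cite{GJ}.

Surface groups are treated with the help of the formal solutions of O.~Kharlampovich,
A.~Myasnikov and Z.~Sela. The proof of Theorem~\ref{three} combines two classical tools:
the Galois conjugation of characters, which is also the standard way to prove K.~Honda's theorem on
commutators~\cite{Ho}, and the displacement estimate behind the Milnor--Wood inequality~\cite{Wo}.

In Section~2 we deduce Theorem~\ref{surface} from Theorem~\ref{free}.
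Section~3 contains auxiliary statements. Theorems~\ref{free} and~\ref{three}
are proved in Sections~4 and~5.

\section{The case of free groups implies\\ the case of surface groups}

We need the following special case of the theorem on formal solutions.

\begin{thm}{\rm (\cite[Theorem~A]{KM}, \cite[Theorem~1.3]{Se}).}\label{formal}
Let
$$S=\langle y_1,\dots,y_{2g}\mid [y_1,y_2]\cdots[y_{2g-1},y_{2g}]\rangle,\qquad g\geqslant 2,$$
let $F$ be a non-abelian free group of finite rank, and let $\Sigma(X,y_1,\dots,y_{2g})=1$ be a finite
system of equations in a tuple of unknowns $X$. Suppose that for every homomorphism $r:S\rightarrow F$
the system $\Sigma(X,r(y_1),\dots,r(y_{2g}))=1$ has a solution in $F$.
Then $\Sigma(X,y_1,\dots,y_{2g})=1$ has a solution in $S\ast F$, and hence in its retract $S$.
\end{thm}

{\it Proof of Theorem~\ref{surface} from Theorem~\ref{free}.}
Let $w\in S$ lie in the closure of $A^SB^S$.
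We express membership in $A$ by equations in two unknowns $\xi,\xi_0$.
If $A=\{a\}$, we take the equation $\xi=a$.
Otherwise $A$ is infinite cyclic. Its centralizer in $S$ is then an infinite cyclic group
$\langle a_0\rangle$, and $A=\langle a_0^m\rangle$ for some $m\geqslant 1$.
In this case we take the equations
$$\xi=\xi_0^m,\qquad [\xi_0,a_0]=1.$$
Every solution in $S$ satisfies $\xi\in A$. On the other hand, if we apply a homomorphism
$r:S\rightarrow F$ to the coefficients, then every element of $r(A)$ is the $\xi$-component
of a solution in $F$.

We express membership in $B$ in the same way, with unknowns $\eta,\eta_0$.
Let $\Sigma$ consist of these equations and of the equation
$$w=u\xi u^{-1}\cdot v\eta v^{-1}$$
with two further unknowns $u,v$.

Any homomorphism $r:S\rightarrow F$ is continuous in the profinite topologies.
Hence $r(w)$ lies in the closure of $r(A)^Fr(B)^F$, and by Theorem~\ref{free} it lies in
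$r(A)^Fr(B)^F$. Thus $\Sigma$ satisfies the assumption of Theorem~\ref{formal}.
Therefore it has a solution in $S$, which means that $w\in A^SB^S$. $\Box$

\section{Auxiliary statements}

\begin{lem}\label{one}
If $A$ is an elementary subset of a free group $F$, then $A^F$ is separable.
\end{lem}

{\it Proof.} For $A=\{a\}$ this is the conjugacy separability of $F$.
Let $A$ be a cyclic subgroup and let $w\notin A^F$. By~\cite[Theorem~1.8]{BG}, if $H_1,H_2$ are finitely
generated subgroups of $F$ and no conjugate of $H_2$ lies in $H_1$, then the same is true for their images
in some finite quotient of $F$. We apply this to $H_1=A$ and $H_2=\langle w\rangle$. $\Box$

\medskip

We denote the profinite completion of a group $G$ by $\widehat{G}$.
An element of a free group, or of a free profinite group, is called {\it primitive}
if it belongs to some basis.

\begin{thm}{\rm \cite{PP}.}\label{primitive}
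Let $J$ be a free group of finite rank. If an element of $J$ is primitive in $\widehat{J}$,
then it is primitive in $J$.
\end{thm}

\begin{lem}\label{nielsen}
Let $J$ be a free group of rank two and let $x,y,z$ be primitive elements of $J$.
If $z$ and $xy$ have the same image in $J/[J,J]$, and the images of $x$ and $y$ form
a basis of $J/[J,J]$, then $z\in x^Jy^J$.
\end{lem}

{\it Proof.} By Nielsen's theorem~\cite{Ni}, the natural map
${\rm Aut}(J)\rightarrow {\rm GL}_2(\Z)$ is surjective and its kernel consists of the inner automorphisms.

It follows that two primitive elements $g,g'$ with the same image in $J/[J,J]$ are conjugate.
Indeed, choose bases $(g,h)$ and $(g',h')$. After replacing $h'$ by a suitable element
$(h')^{\pm1}(g')^k$, the images of $h$ and $h'$ coincide too.
Then the automorphism carrying the first basis to the second is inner.

By surjectivity, $J$ has a basis $(x_1,y_1)$ with the same image in $J/[J,J]$ as the pair $(x,y)$.
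The primitive elements $x_1$, $y_1$, $x_1y_1$ are conjugate to $x$, $y$, $z$, respectively. $\Box$

\medskip

The next lemma is classical; we recall its proof.

\begin{lem}\label{galois}
Let $g,h$ be elements of a finite group $Q$ and let $\lambda$ be an integer coprime to $|Q|$.
Then $(gh)^{\lambda}\in (g^{\lambda})^Q(h^{\lambda})^Q$.
\end{lem}

{\it Proof.} By the Frobenius formula, an element $f\in Q$ lies in $g^Qh^Q$ if and only if the number
$$N(g,h,f)=\sum_{\chi}\frac{\chi(g)\chi(h)\chi(f^{-1})}{\chi(1)}$$
is nonzero, where $\chi$ runs over the irreducible complex characters of $Q$.
In particular, $N(g,h,gh)\neq 0$. Let $\zeta$ be a primitive root of unity of order $|Q|$.
The automorphism $\zeta\mapsto\zeta^{\lambda}$ of the field $\Q(\zeta)$ carries $N(g,h,gh)$ to
$N(g^{\lambda},h^{\lambda},(gh)^{\lambda})$. So the latter number is nonzero as well. $\Box$

\medskip

We will use without further mention that the additive group of the ring $\Zh$ is torsion-free,
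that $c\,\Zh\cap\Z=c\,\Z$ for every integer $c$, and that an element of $\Zh$ is invertible if and only if
it is nonzero modulo every prime. In particular, the only integers which are invertible in $\Zh$ are $\pm1$.

\section{Separability of products of two factors\\ in free groups}

\subsection{Notations}\label{notations}

Let $F$ be a free group with a fixed finite basis. We regard $F$ as a subgroup of $\Fh$,
and we denote the word length of $g\in F$ by $|g|$. In Subsections~\ref{notations} and~\ref{bounded}
we fix nontrivial cyclically reduced elements $a,b,w\in F$ and an equality
$$w=a'b',\qquad a'=ua^{\alpha}u^{-1},\quad b'=vb^{\beta}v^{-1},\eqno{(1)}$$
where $u,v\in\Fh$ and $\alpha,\beta\in\Zh$.

Let $P$ be the closed subgroup of $\Fh$ generated by $a'$ and $b'$. Choose open subgroups
$U_1\geqslant U_2\geqslant\dots$ of $\Fh$ with intersection $P$.
By compactness, every open subgroup containing $P$ contains some $U_i$.

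Let $\Gamma_i$ be the Schreier graph of the action of $F$ on the finite set of right cosets
$U_i\backslash\Fh$, with base vertex $U_i$. Its edges are labeled by the basis of $F$.
The fundamental group of $\Gamma_i$ is $F_i=F\cap U_i$, and $U_i$ is the profinite completion of $F_i$.
We have label preserving coverings $\Gamma_{i+1}\rightarrow\Gamma_i$.

Since $a'\in U_i$, the vertex $U_iu$ is fixed by $a^{\alpha}$.
Let $m_i$ be the length of the $\langle a\rangle$-orbit of this vertex.
Then $m_i$ divides $m_{i+1}$, and $\alpha=m_i\alpha_i$ for a unique $\alpha_i\in\Zh$.
In the same way, let $n_i$ be the length of the $\langle b\rangle$-orbit of the vertex $U_iv$,
and write $\beta=n_i\beta_i$. We consider three closed paths in $\Gamma_i$:

\begin{enumerate}
\item[--] the path $\pa_i$ which starts at $U_iu$ and has label $a^{m_i}$;
\item[--] the path $\pb_i$ which starts at $U_iv$ and has label $b^{n_i}$;
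\item[--] the path $\pw_i$ which starts at $U_i$ and has label $w$.
\end{enumerate}

They are nontrivial and cyclically reduced. For a closed path $\mathbf{p}$ we denote by $[\mathbf{p}]$
the corresponding integral 1-cycle. The first homology group of a graph is its group of 1-cycles.
In particular, for any coefficients, the first homology of a subgraph embeds into that of the whole graph.

\begin{lem}\label{chains}
For every $i$ we have
$$[\pw_i]=\alpha_i[\pa_i]+\beta_i[\pb_i]\quad\text{in }H_1(\Gamma_i;\Zh).\eqno{(2)}$$
The coefficients of any edge in $[\pa_i]$ and in $[\pb_i]$ are at most $|a|$ and $|b|$, respectively,
in absolute value.
\end{lem}

{\it Proof.} Write $u=tf$ with $t\in U_i$ and $f\in F$. Then
$$a'=t\,(fa^{m_i}f^{-1})^{\alpha_i}\,t^{-1},\eqno{(3)}$$
and the element $fa^{m_i}f^{-1}\in F_i$ is represented by a loop which is freely homotopic to $\pa_i$.
Hence the continuous homomorphism $U_i\rightarrow H_1(\Gamma_i;\Zh)$ induced by the abelianization of $F_i$
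sends $a'$ to $\alpha_i[\pa_i]$. It sends $b'$ to $\beta_i[\pb_i]$ for the same reason, and it sends $w$ to $[\pw_i]$.
So (2) follows from (1).

Fix a position in the word $a$, and let $c$ be the prefix preceding it.
The path $\pa_i$ reads this position $m_i$ times, at the vertices $U_iua^jc$ with $0\leqslant j<m_i$.
These vertices are distinct, so the corresponding edges are distinct.
Therefore $\pa_i$ passes each edge at most $|a|$ times. The same argument applies to $\pb_i$. $\Box$

\subsection{The graph spanned by bounded paths}\label{bounded}

We say that $a$ is {\it bounded} if the sequence $(m_i)$ is eventually constant.
Otherwise $m_i\rightarrow\infty$. We use the same terminology for $b$ and $(n_i)$.
Omitting finitely many of the groups $U_i$, we may assume that each of these two sequences is constant
or tends to infinity.

Let $\Delta_i$ be the subgraph of $\Gamma_i$ which is the union of the image of $\pw_i$,
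the image of $\pa_i$ if $a$ is bounded, and the image of $\pb_i$ if $b$ is bounded.
The covering $\Gamma_{i+1}\rightarrow\Gamma_i$ maps $\Delta_{i+1}$ onto $\Delta_i$,
and the numbers of vertices and edges of $\Delta_i$ are bounded independently of $i$.
So, omitting finitely many groups once more, we may assume that
$$\text{\it all the maps $\Delta_{i+1}\rightarrow\Delta_i$ are isomorphisms.}\eqno{(4)}$$

Put $\Delta=\Delta_1$ and denote its first Betti number by ${\rm rk}(\Delta)$.
The graph $\Delta$ may be disconnected. All its vertices have valency at least 2.
Hence each component has positive first Betti number, and a component with first Betti number 1 is a circle.

\begin{lem}\label{rank}
We have ${\rm rk}(\Delta)\in\{1,2\}$. If ${\rm rk}(\Delta)=2$, then the following holds:

{\rm (a)} both $a$ and $b$ are bounded;

{\rm (b)} the cycles $[\pa_1]$ and $[\pb_1]$ form a basis of $H_1(\Delta;\Z)$;

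{\rm (c)} $\alpha_1,\beta_1\in\{1,-1\}$;

{\rm (d)} $\Delta$ is connected.
\end{lem}

{\it Proof.} Let $p$ be a prime and let $\theta:U_1\rightarrow H_1(\Gamma_1;\Fp)$ be the natural homomorphism.
The subgroup $\theta(U_i)$ is the image of $H_1(\Gamma_i;\Fp)$, so by (4) it contains $H_1(\Delta;\Fp)$.
For large $i$ we have $U_i\leqslant P\cdot\ker\theta$, and then $\theta(U_i)=\theta(P)$. Thus
$$H_1(\Delta;\Fp)\subseteq\theta(P)={\rm span}_{\Fp}\{\alpha_1[\pa_1],\ \beta_1[\pb_1]\}.$$
This shows that ${\rm rk}(\Delta)\leqslant 2$.

Suppose that ${\rm rk}(\Delta)=2$. Then, for every prime $p$, the vectors $\alpha_1[\pa_1]$ and $\beta_1[\pb_1]$
form a basis of $H_1(\Delta;\Fp)$. In particular, $\alpha_1$ and $\beta_1$ are invertible in $\Zh$.
Since $\alpha_1=(m_i/m_1)\alpha_i$, we get $m_i=m_1$ for all $i$. Similarly, $n_i=n_1$. This proves (a).

Now $[\pa_1]$ and $[\pb_1]$ belong to $H_1(\Delta;\Z)\cong\Z^2$ and form a basis modulo every prime, which gives (b).
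By (2), the elements $\alpha_1,\beta_1$ are the coordinates of the integral cycle $[\pw_1]$ in this basis.
So they are integers, and (c) follows.

If $\Delta$ were disconnected, it would consist of two circles. By (b), the paths $\pa_1$ and $\pb_1$
would lie on different circles. By (2) and (c), the path $\pw_1$ would then meet both circles, which is impossible.
This proves (d). $\Box$

\begin{prop}\label{rankone}
Suppose that ${\rm rk}(\Delta)=1$. Then there exist $z\in F$ and integers $k,\sigma,\tau$ such that

{\rm (a)} $w$ is conjugate to $z^k$ in $F$;

{\rm (b)} if $a$ is bounded, then $a^{m_1}$ is conjugate to $z^{\sigma}$ in $F$, and otherwise $\sigma=0$;

{\rm (c)} if $b$ is bounded, then $b^{n_1}$ is conjugate to $z^{\tau}$ in $F$, and otherwise $\tau=0$;

{\rm (d)} $k=\sigma\alpha_1+\tau\beta_1$ in $\Zh$.
\end{prop}

{\it Proof.} The graph $\Delta$ is a circle. Choose an oriented edge $e_1$ of $\Delta$, and let $z$ be the label
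of the closed path which starts with $e_1$ and runs once around $\Delta$.
Let $k$ be the winding number of $\pw_1$ around this circle.
Let $\sigma$ be the winding number of $\pa_1$ if $a$ is bounded, and let $\sigma=0$ otherwise.
Define $\tau$ in the same way for $b$. Then (a)--(c) hold.

Let $e_i$ be the edge of $\Delta_i$ which corresponds to $e_1$ under (4).
Its coefficient in $[\pw_i]$ is $k$. Let $s_i$ and $t_i$ be its coefficients in $[\pa_i]$ and $[\pb_i]$.
By (2), we have
$$k=s_i\alpha_i+t_i\beta_i=\frac{s_im_1}{m_i}\,\alpha_1+\frac{t_in_1}{n_i}\,\beta_1
\quad\text{in }\Q\otimes\Zh.$$
Thus all points $q_i=(s_im_1/m_i,\ t_in_1/n_i)$ belong to the set
$$L=\{(\xi,\eta)\in\Q^2\mid \xi\alpha_1+\eta\beta_1=k\ \text{ in }\Q\otimes\Zh\}.$$
This set is an affine subspace of $\Q^2$. So it can be defined by linear equations with rational coefficients,
and hence it is closed in $\Q^2$ with respect to the Euclidean topology.

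If $a$ is bounded, then $m_i=m_1$ and $s_i=\sigma$ for all $i$.
Otherwise $m_i\rightarrow\infty$, while $|s_i|\leqslant|a|$ by Lemma~\ref{chains}.
In both cases the first coordinate of $q_i$ tends to $\sigma$. Similarly, the second one tends to $\tau$.
Therefore $(\sigma,\tau)\in L$. Since $\Zh$ embeds into $\Q\otimes\Zh$, we obtain (d). $\Box$

\begin{prop}\label{ranktwo}
Suppose that ${\rm rk}(\Delta)=2$. Then $\alpha$ and $\beta$ are integers, and
$w\in (a^{\alpha})^F(b^{\beta})^F$.
\end{prop}

{\it Proof.} By Lemma~\ref{rank}, we have $\alpha=\pm m_1$ and $\beta=\pm n_1$,
and $\Delta$ is a connected subgraph of $\Gamma_1$ which contains the three paths $\pa_1,\pb_1,\pw_1$.
In particular, it contains the base vertex. The group $J=\pi_1(\Delta)$ is a free factor of rank two of $F_1$.
Choose a retraction $\rho:F_1\rightarrow J$ and extend it to a continuous homomorphism
$\widehat{\rho}:U_1\rightarrow\widehat{J}$.

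We claim that $\widehat{\rho}(P)=\widehat{J}$. By (4), the inclusion $\Delta\rightarrow\Gamma_1$ lifts to $\Gamma_i$,
and the lift preserves the base vertex. Hence $J\leqslant F_i$, and so $\widehat{\rho}(U_i)=\widehat{J}$ for all $i$.
For any $g\in\widehat{J}$, the sets $U_i\cap\widehat{\rho}^{\,-1}(g)$ form a descending chain of nonempty compact sets.
Their intersection $P\cap\widehat{\rho}^{\,-1}(g)$ is therefore nonempty, and the claim is proved.

Thus $\widehat{\rho}(a')$ and $\widehat{\rho}(b')$ topologically generate the free profinite group $\widehat{J}$ of rank two.
Finitely generated profinite groups are Hopfian, so these two elements form a basis.
Consequently, $\widehat{\rho}(a')$, $\widehat{\rho}(b')$ and their product $\widehat{\rho}(w)=w$
are primitive in $\widehat{J}$.

Choose $x,y\in J$ represented by loops which are freely homotopic to $\pa_1^{\alpha_1}$ and $\pb_1^{\beta_1}$
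(recall that $\alpha_1,\beta_1=\pm1$). In $F$, the elements $x$ and $y$ are conjugate to $a^{\alpha}$ and $b^{\beta}$.
By (3) and its analogue for $b'$, they are conjugate in $U_1$ to $a'$ and $b'$.
Applying $\widehat{\rho}$, we see that they are conjugate in $\widehat{J}$ to
$\widehat{\rho}(a')$ and $\widehat{\rho}(b')$.

So $x,y,w$ are primitive in $\widehat{J}$, and by Theorem~\ref{primitive} they are primitive in $J$.
By Lemma~\ref{rank}, the images of $x$ and $y$ form a basis of $J/[J,J]=H_1(\Delta;\Z)$.
By (2), their sum is the image of $w$. Now Lemma~\ref{nielsen} gives
$w\in x^Jy^J\subseteq (a^{\alpha})^F(b^{\beta})^F$. $\Box$

\subsection{Proof of Theorem~\ref{free}}

Let $A$ be $\{a\}$ or $\langle a\rangle$, let $B$ be $\{b\}$ or $\langle b\rangle$,
and let $w\in F$ lie in the closure of $A^FB^F$. We must show that $w\in A^FB^F$.
Retracting $F$ onto a finitely generated free factor which contains $a,b,w$, we may assume that $F$ has finite rank.
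The set $A^FB^F$ is invariant under conjugation and does not change if $a$ or $b$ is replaced by a conjugate.
So we may also assume that $a,b,w$ are cyclically reduced.

If $a=1$ or $b=1$, the assertion is Lemma~\ref{one}. Suppose that $w=1$.
If both $A$ and $B$ are subgroups, there is nothing to prove.
If $A=\{a\}$, then $a^{-1}$ lies in the image of $B^F$ in every finite quotient of $F$.
Hence $a^{-1}\in B^F$ by Lemma~\ref{one}, and $1\in A^FB^F$. The case $B=\{b\}$ is symmetric.

From now on $a,b,w$ are nontrivial. Consider the set of all products
$ua^{\alpha}u^{-1}vb^{\beta}v^{-1}$ with $u,v\in\Fh$ and $\alpha,\beta\in\Zh$,
where we require $\alpha=1$ if $A=\{a\}$, and $\beta=1$ if $B=\{b\}$.
This subset of $\Fh$ is compact and contains $A^FB^F$. Therefore it contains $w$.
So we have an equality of the form (1), and we can use the constructions above.
By Lemma~\ref{rank}, there are two cases.

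\medskip

{\it Case 1.} Suppose that ${\rm rk}(\Delta)=2$. By Proposition~\ref{ranktwo}, the exponents
$\alpha,\beta$ are integers, so $a^{\alpha}\in A$ and $b^{\beta}\in B$, and we have $w\in A^FB^F$.

\medskip

{\it Case 2.} Suppose that ${\rm rk}(\Delta)=1$, and take $z,k,\sigma,\tau$ from Proposition~\ref{rankone}.
If $A=\{a\}$, then $\alpha=1$. Hence $m_i=1$ for all $i$, so $a$ is bounded, $\alpha_1=1$ and $z^{\sigma}\in A^F$.
If $A=\langle a\rangle$, then every power of $z^{\sigma}$ lies in $A^F$, whether $a$ is bounded or not.
The corresponding statements hold for $B$, $\beta_1$ and $z^{\tau}$.
Now we use the equality $k=\sigma\alpha_1+\tau\beta_1$.

\begin{enumerate}
\item[--] If $A=\{a\}$ and $B=\{b\}$, then $k=\sigma+\tau$.

\item[--] If $A=\{a\}$ and $B=\langle b\rangle$, then $k-\sigma\in\tau\Zh\cap\Z=\tau\Z$.

\item[--] If $A=\langle a\rangle$ and $B=\{b\}$, then $k-\tau\in\sigma\Zh\cap\Z=\sigma\Z$.

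\item[--] If $A=\langle a\rangle$ and $B=\langle b\rangle$, then
$k\in\gcd(\sigma,\tau)\Zh\cap\Z=\sigma\Z+\tau\Z$.
\end{enumerate}

In each case we obtain integers $r,r'$ such that $k=\sigma r+\tau r'$,
$z^{\sigma r}\in A^F$ and $z^{\tau r'}\in B^F$.
So $z^k$, and with it its conjugate $w$, lies in $A^FB^F$. $\Box$

\section{Non-separability of products of three factors}

\subsection{An action on the line}

Let $T$ be the group of increasing homeomorphisms of $\R$ which commute with the translation $t\mapsto t+1$.
For an integer $n$, we say that $g\in T$ has {\it shift} $n$ if $g(t_0)=t_0+n$ for some $t_0\in\R$.

\begin{lem}\label{shift}
Let $g\in T$ have shift $n$. Then every conjugate of $g$ in $T$ has shift $n$,
the power $g^j$ has shift $jn$ for every $j\in\Z$, and $|g(t)-t-n|<1$ for all $t\in\R$.
\end{lem}

{\it Proof.} The first two statements hold because the elements of $T$ commute with the integer translations.
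The homeomorphism $t\mapsto g(t)-n$ fixes all points of $t_0+\Z$.
So it preserves each open interval between two consecutive such points, and the last statement follows. $\Box$

\subsection{Proof of Theorem~\ref{three}}

Put $z=xy$ and $X=\langle x\rangle^G\langle y\rangle^G\langle z^7\rangle^G$.

\medskip

1) Let $\phi$ be a homomorphism of $G$ onto a finite group $Q$.
By the Chinese remainder theorem, there is an integer $\lambda\equiv 3\pmod 7$ which is coprime to $|Q|$.
Lemma~\ref{galois} gives $\phi(z)^{\lambda}\in(\phi(x)^{\lambda})^Q(\phi(y)^{\lambda})^Q$.
Since $3-\lambda$ is divisible by 7, we have
$$\phi(z^3)=\phi(z)^{\lambda}\cdot\phi(z)^{3-\lambda}\in\phi(X).$$
Hence $z^3$ lies in the closure of $X$.

\medskip

2) Choose $f_x,f_y\in T$ such that
$$f_y(0)=0,\quad f_y(\tfrac14)=\tfrac34,\qquad f_x(\tfrac12)=\tfrac12,\quad f_x(\tfrac34)=\tfrac54 .$$
Since $G$ retracts onto the free group with basis $x,y$, there is a homomorphism $\psi:G\rightarrow T$
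with $\psi(x)=f_x$ and $\psi(y)=f_y$. The elements $\psi(x)$ and $\psi(y)$ have shift 0.
Moreover, $\psi(z)(\frac14)=\frac14+1$. So $\psi(z)$ has shift 1, and $\psi(z^3)(\frac14)=\frac14+3$.

Suppose that $z^3\in X$. Then $z^3=g_1g_2g_3$, where $g_1,g_2,g_3$ are conjugate to $x^i,y^j,z^{7l}$
for some integers $i,j,l$. By Lemma~\ref{shift}, the elements $\psi(g_1),\psi(g_2),\psi(g_3)$
have shifts $0,0,7l$. Applying the inequality of this lemma three times, we get
$$|\psi(g_1g_2g_3)(t)-t-7l|<3\quad\text{for all }t\in\R.$$
For $t=\frac14$ this reads $|3-7l|<3$, which holds for no integer $l$. Thus $z^3\notin X$. $\Box$

\end{document}
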